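\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\B}{\mathbb{B}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\Ha}{\mathcal{H}_a}
\newcommand{\Le}{\mathcal{L}}
\newcommand{\Tr}{\mathcal{T}}
\newcommand{\db}{\overline{\partial}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\Capa}{\operatorname{Cap}}

\title[Simply interpolating sequences and zero sets on the ball]{Simply interpolating sequences and zero sets in weighted Dirichlet spaces on the ball}
\author{Claude}
\date{Autonomous unpublished manuscript}

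\begin{document}

\begin{abstract}
We characterize the simply interpolating sequences, and the subsets of zero sets, of the complete Pick spaces with kernel $(1-\ip zw)^{-a}$, $0<a<1$, on the unit ball of $\mathbb C^d$, for every $d$. The criterion compares the Nevanlinna characteristic of an analytic disc with a Riesz capacity measured along its boundary. No finite measure condition is assumed, and the zero sets may have any dimension. Necessity comes from a curvature inequality. Sufficiency comes from a H\"ormander--Bombieri theorem for these spaces, which we prove by solving the $\db$-equation one scale at a time. As an application, orbits of convex cocompact groups with Stein quotient are simply interpolating for all these spaces and for the Drury--Arveson space.
\end{abstract}

\maketitle

\section{Introduction}

The zero sequences of the Hardy space $H^2$ on the unit disc $\mathbb D$ are those that satisfy the Blaschke condition. By theorems of Carleson \cite{Ca} and of Shapiro and Shields \cite{SS61}, its interpolating sequences are the separated sequences for which the Blaschke condition holds uniformly, whichever point of the sequence is moved to the origin. Both criteria refer only to the position of the points. This article gives criteria of this kind for a standard scale of spaces on the unit ball $\B=\B_d$ of $\mathbb C^d$.

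Let $\Ha$ be the Hilbert space on $\B$ with reproducing kernel
\[
 k_w(z)=(1-\ip zw)^{-a}.
\]
For $0<a\le1$ it is a complete Pick space. The value $a=1$ gives the Drury--Arveson space $H^2_d$, and $0<a<1$ gives the weighted Dirichlet spaces. \emph{Unless stated otherwise, $0<a<1$.} Let $\varphi_z$ be the involutive automorphism of $\B$ that exchanges $z$ and $0$. A sequence $(z_n)$ in $\B$ is called
\begin{itemize}
\item[(SI)] \emph{simply interpolating} if for each $(w_n)\in\ell^2$ some $f\in\Ha$ satisfies $f(z_n)=w_n\|k_{z_n}\|$ for all $n$;
\item[(SS)] \emph{strongly separated} if there are multipliers $g_n$ of uniformly bounded multiplier norm with $g_n(z_j)=\delta_{nj}$;
\item[(WS)] \emph{weakly separated} if $\inf_{j\ne n}|\varphi_{z_n}(z_j)|>0$.
\end{itemize}
A \emph{zero set} is the set of zeros of a function in $\Ha\setminus\{0\}$.

When $\sum_n\|k_{z_n}\|^{-2}\delta_{z_n}$ is a Carleson measure, (SI) is equivalent to (WS) in every complete Pick space \cite{AHMR}. Without this assumption, Chalmoukis, Dayan and Hartz \cite{CDH} proved that (SI) is equivalent to (SS), extending a theorem of Bishop \cite{Bi} on the Dirichlet space. They also showed that the measure can be infinite.

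Strong separation still asks for the existence of functions in the space: it is a uniform version of being contained in a zero set. The problem of replacing it by a geometric condition is discussed in \cite{ARSW,Ch}. For the classical Dirichlet space, Chalmoukis \cite{Ch} solved it when the measure is finite, and Arcozzi, Rochberg and Sawyer \cite{ARS} solved its analogue on a tree. Finiteness of the measure is the Shapiro--Shields sufficient condition for zero sets \cite{SS62}, so the general case requires an understanding of zero sets beyond that condition. For the classical Dirichlet space, Borichev, El-Fallah and Kellay \cite{BEK} recently described the zero sets through reproducing kernels of auxiliary spaces that depend on the sequence; see also Hartz and Richter \cite{HR}. In several variables, the Henkin--Skoda theorem describes the zero sets of the Nevanlinna class \cite[Chapter 17]{Ru}. We know of no earlier solution of either problem for $\Ha$ when $d\ge2$.

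Our criteria use two quantities. The Riesz capacity of a non-empty set $A\subset\B$ is
\[
 \Capa(A)=\sup_\mu\frac1{I(\mu)},\qquad I(\mu)=\iint\frac{d\mu(x)\,d\mu(y)}{|1-\ip xy|^a},
\]
where $\mu$ ranges over the finitely supported probability measures on $A$. The \emph{capacity of $A$ seen from $z$} is
\[
 c_A(z)=\Capa(\varphi_z(A)).
\]
An \emph{analytic disc} is a map $h:\overline{\mathbb D}\to\B$ that is holomorphic near $\overline{\mathbb D}$. Its Nevanlinna characteristic with respect to the Bergman metric is
\[
 T(h)=\int_{\mathbb T}\log\frac{1-|h(0)|^2}{1-|h|^2}\,dm,
\]
where $m$ is normalized arc length.

The criteria also have a dual form. Write $\Le u=(\partial^2u/\partial z_i\partial\bar z_j)$ for the Levi form, in the sense of distributions, and let $\omega=\Le(-\log(1-|z|^2))$ be the Bergman metric. A \emph{barrier for $A$} is a plurisubharmonic function $u\not\equiv-\infty$ on $\B$ such that
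\[
 \Le u\ge\varepsilon\omega\ \text{ for some }\varepsilon>0,\qquad u\le\log\frac1{c_A},\qquad \inf_{\B\setminus A}u>-\infty.
\]

\begin{theorem}\label{thm:SI}
Let $d\ge1$ and $0<a<1$. For a sequence $Z=(z_n)$ in $\B$, the following are equivalent:
\begin{enumerate}[label=\normalfont(\roman*)]
\item $Z$ is simply interpolating for $\Ha$;
\item $Z$ is weakly separated, and some set $A\supset Z$ has a barrier that is bounded below on $Z$;
\item $Z$ is weakly separated, and there are a set $A\supset Z$ and $\varepsilon,C>0$ such that
\begin{equation}\label{eq:discSI}
 \varepsilon T(h)+\int_{\mathbb T}\log c_A(h)\,dm\le C
\end{equation}
for every analytic disc with $h(0)\in Z\cup(\B\setminus A)$.
\end{enumerate}
\end{theorem}

The second main result concerns arbitrary subsets of the ball. Let $d_Z(z)=\inf_{w\in Z}|\varphi_z(w)|$.

\begin{theorem}\label{thm:zero}
Let $d\ge1$ and $0<a<1$. For a non-empty set $Z\subset\B$, the following are equivalent:
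\begin{enumerate}[label=\normalfont(\roman*)]
\item $Z$ is contained in a zero set of $\Ha$;
\item some set $A\supset Z$ has a barrier $u$ such that $u(z)\le\log|z-w|+O(1)$ as $z\to w$, for each $w\in Z$;
\item there are a set $A$ with $Z\subset A\subsetneq\B$ and $\varepsilon,C>0$ such that
\begin{equation}\label{eq:discZ}
 \varepsilon T(h)+\int_{\mathbb T}\log\frac{c_A(h)}{d_Z(h)}\,dm\le C
\end{equation}
for every analytic disc with $h(0)\notin A$.
\end{enumerate}
In {\normalfont(iii)} one may always take $\varepsilon=a(1-a)/(1+a)$ and $C=\log32$.
\end{theorem}

The set $A$ need not be guessed. The smallest choice is a hull of $Z$, obtained by repeatedly adjoining the centers of the discs that violate the inequality; see Remark \ref{rem:hull}. Theorem \ref{thm:zero} then says that $Z$ is a set of uniqueness exactly when its hull is the whole ball. The complex structure has to enter the criteria when $d\ge2$: by Example \ref{ex:tube}, no condition that is stable under bounded perturbations in the Bergman metric can describe (SI) among weakly separated sequences.

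Necessity follows from a short curvature computation. For $d\ge2$, sufficiency cannot rely on Blaschke products or outer functions. The usual substitute is H\"ormander's $L^2$-estimate with a singular weight, as in the work of Bombieri \cite{Bo} and of Berndtsson and Ortega-Cerd\`a \cite{BO}. That method produces functions in Bergman spaces, which correspond to $a>d$. Most of this article is devoted to the following version of it for $\Ha$, in which $\beta$ denotes the distance for the metric $\omega$.

\begin{theorem}\label{thm:HB}
There is $\eta=\eta(a,d)>0$ with the following property. Let $A\subset\B$ be non-empty, let $\tau,N\ge1$, and let $u$ be a plurisubharmonic function on $\B$ such that
\begin{equation}\label{eq:hyp}
 \Le u\ge\omega,\qquad u\ge0\ \text{ on }\{\beta(\cdot,A)\ge1\},\qquad u\le\tau\ \text{ on }\{c_A\ge\eta\}.
\end{equation}
If $u(0)\ge-\tau$, then there is $f\in\Ha$ with $f(0)=1$ and $\|f\|\le C(a,d,\tau,N)$ such that $|f|^2e^{-Nu}$ is locally integrable in $\B$.
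\end{theorem}

We construct $f$ by solving one $\db$-equation for each dyadic scale. The domain for each equation extends beyond the sphere wherever $A$ has small capacity at that scale. Each step loses a constant factor near $A$ and almost nothing elsewhere, and the constant does not depend on the weight. Where $A$ has large capacity, the curvature of $u$ compensates for the loss. Where it has small capacity, a zero-free holomorphic function does.

We do not obtain a characterization at the endpoint $a=1$. For the Drury--Arveson space and for $H^\infty(\B)$, our results give sufficient conditions.

Section \ref{sec:prelim} collects background, and Section \ref{sec:curv} proves the curvature inequality. Sections \ref{sec:weight}--\ref{sec:HB} prove Theorem \ref{thm:HB}. Theorems \ref{thm:SI} and \ref{thm:zero} are deduced in Section \ref{sec:main}. Section \ref{sec:ex} contains examples, including orbits of discrete groups.

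\section{Preliminaries}\label{sec:prelim}

We write $X\lesssim Y$ for $X\le CY$, and $X\simeq Y$ if also $Y\lesssim X$. Implied constants depend only on $a$ and $d$ unless we say otherwise.

\subsection{The ball and the spaces $\Ha$}
The following geometric facts are standard; see \cite{Ru,Zh}. Let $\Sp$ be the unit sphere and $\sigma$ its normalized measure. For $z,w\in\mathbb C^d$, put
\[
 \delta(z)=1-|z|^2,\qquad\rho(z,w)=|1-\ip zw|.
\]
The function $\rho^{1/2}$ satisfies the triangle inequality on $\overline\B$. For $\zeta,\xi\in\Sp$, we have $\sigma\{\rho(\cdot,\zeta)<r\}\simeq r^d$ when $0<r\le2$, and
\begin{equation}\label{eq:rho}
 \rho(r\zeta,r'\xi)\simeq(1-r)+(1-r')+\rho(\zeta,\xi)\qquad(0\le r,r'\le1).
\end{equation}
For $z,w\in\B$, let
\[
 \Theta(z,w)=\frac{\delta(z)\delta(w)}{\rho(z,w)^2}=1-|\varphi_z(w)|^2=\frac1{\cosh^2\beta(z,w)}.
\]
Since $\omega_z(v)=|v|^2/\delta(z)+|\ip vz|^2/\delta(z)^2$ is invariant under automorphisms, one computes
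\begin{equation}\label{eq:grad}
 |\partial_z\log\Theta(z,w)|_\omega\le1,\qquad|\partial_z\ip zw|_\omega^2\le2\delta(z)\rho(z,w).
\end{equation}
In particular, moving $z$ by a bounded distance changes $\delta(z)$ and $\rho(z,w)$ by bounded factors.

The monomials are orthogonal in $\Ha$, with $\|z^\alpha\|^2=\alpha!\,\Gamma(a)/\Gamma(a+|\alpha|)$. Expanding in homogeneous polynomials gives
\begin{equation}\label{eq:norm}
 \|f\|^2\simeq\sup_{|z|\le1/2}|f(z)|^2+\int_\Sp\int_0^1|\partial_r^df(r\zeta)|^2(1-r)^{d+a-1}\,dr\,d\sigma(\zeta).
\end{equation}
Let $\hat k_w=k_w/\|k_w\|$, which is an invertible multiplier. The operator $f\mapsto\hat k_w\cdot(f\circ\varphi_w)$ is unitary and sends $\hat k_z$ to a unimodular multiple of $\hat k_{\varphi_w(z)}$.

The theorem of Chalmoukis, Dayan and Hartz will be used in the following form \cite[Theorem 1.1 and Proposition 2.7]{CDH}.

\begin{theorem}\label{thm:CDH}
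For $0<a\le1$, each of {\normalfont(SI)} and {\normalfont(SS)} is equivalent to
$\inf_n\operatorname{dist}(\hat k_{z_n},\operatorname{span}\{k_{z_j}:j\ne n\})>0$.
\end{theorem}

\subsection{Capacity}
The identity $\rho(\varphi_z(x),\varphi_z(y))=\delta(z)\rho(x,y)/(\rho(x,z)\rho(y,z))$ shows that
\begin{equation}\label{eq:cap}
 c_A(z)=\sup_\mu\frac1{I(\mu)}\Big(\int|\hat k_z|\,d\mu\Big)^2,
\end{equation}
with the supremum over finitely supported probability measures on $A$. By \eqref{eq:grad}, $\log c_A$ is $2a$-Lipschitz for $\beta$. We also have $c_A\ge1$ on $A$, and $c_{\varphi(A)}\circ\varphi=c_A$ for every automorphism $\varphi$.

\subsection{Three theorems from several complex variables}
Part (a) below is H\"ormander's estimate \cite{Ho} in the form given by Demailly \cite{Dem}. Part (b) is the one-point case of the Ohsawa--Takegoshi theorem \cite{OT}. Part (c) is due to Poletsky \cite{Po}.

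\begin{theorem}\label{thm:SCV}
Let $\Omega\subset\{|z|<2\}$ be a pseudoconvex open set, and let $\Phi$ be plurisubharmonic on $\Omega$.
\begin{enumerate}[label=\normalfont(\alph*)]
\item Suppose that $\Le\Phi\ge\mathcal G$ for a continuous positive definite Hermitian form $\mathcal G$. If $\alpha$ is a $\db$-closed $(0,1)$-form, then $\db v=\alpha$ has a solution with $\int|v|^2e^{-\Phi}\le\int|\alpha|^2_{\mathcal G}e^{-\Phi}$, provided the right side is finite.
\item If $0\in\Omega$ and $\Phi(0)>-\infty$, there is a holomorphic $G$ on $\Omega$ with $G(0)=1$ and $\int|G|^2e^{-\Phi}\lesssim e^{-\Phi(0)}$.
\item If $F:\B\to[-\infty,\infty)$ is upper semicontinuous, then the function $z\mapsto\inf\{\int_{\mathbb T}F(h)\,dm:h(0)=z\}$, where $h$ ranges over analytic discs, is plurisubharmonic or identically $-\infty$.
\end{enumerate}
\end{theorem}

\begin{lemma}\label{lem:disc}
Let $F:\B\to[-\infty,\infty)$ be upper semicontinuous, let $E\subset\B$ be non-empty, and let $\varepsilon,C>0$. There is a plurisubharmonic $u\le F$ with $\Le u\ge\varepsilon\omega$ and $u\ge-C$ on $E$ if and only if $\varepsilon T(h)\le C+\int_{\mathbb T}F(h)\,dm$ for all analytic discs with $h(0)\in E$.
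\end{lemma}

\begin{proof}
Given $u$, apply the sub-mean value inequality to $(u+\varepsilon\log\delta)\circ h$. Conversely, apply Theorem \ref{thm:SCV}(c) to $F+\varepsilon\log\delta$ and subtract $\varepsilon\log\delta$ from the resulting function.
\end{proof}

\section{The curvature of a zero set}\label{sec:curv}

Let $Z$ be a non-empty subset of a zero set, and let $\mathcal I_Z$ be the space of functions in $\Ha$ that vanish on $Z$. Let $t_Z(z)$ be the squared norm of the projection of $\hat k_z$ onto $\mathcal I_Z^\perp$. Since $k_w\in\mathcal I_Z^\perp$ for $w\in Z$,
\begin{equation}\label{eq:t}
 t_Z(z)\ge\sup_{w\in Z}\Theta(z,w)^a\ge1-d_Z(z)^2>0.
\end{equation}

\begin{proposition}\label{prop:curv}
Let $\varepsilon_a=a(1-a)/(1+a)$ and $u_Z=\log\big((1-t_Z)/t_Z\big)$.
\begin{enumerate}[label=\normalfont(\alph*)]
\item The function $u_Z$ is plurisubharmonic, and $\Le u_Z\ge\varepsilon_a\omega$.
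\item If $0<b<1$ and $A=\{t_Z\ge b\}$, then $c_A\le8b^{-2}t_Z$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) For non-constant $f\in\Ha$, consider the smooth positive function
\[
 E_f(z)=\min_{c\in\mathbb C}\|(f-c)\hat k_z\|^2=\|f\hat k_z\|^2-|f(z)|^2.
\]
We claim that $\Le\log E_f\le-\varepsilon_a\omega$. As $E_{f\circ\varphi_w}=E_f\circ\varphi_w$, it suffices to check this at $0$. Put $g=f-f(0)$. Then $E_f(z)\le\delta(z)^a\|gk_z\|^2$, with equality at $0$, and $z\mapsto gk_z$ is antiholomorphic. Hence the Levi form of $\log E_f$ at $0$, in the direction of a unit vector $v$, is at most
\[
 -a+a^2\frac{\|\ip{\cdot}{v}g\|^2}{\|g\|^2}.
\]
We may take $v=e_1$. For $|\alpha|\ge1$,
\[
 \frac{\|z_1z^\alpha\|^2}{\|z^\alpha\|^2}=\frac{\alpha_1+1}{|\alpha|+a}\le\frac2{1+a}.
\]
Since $g(0)=0$, the Levi form is at most $-a+2a^2/(1+a)=-\varepsilon_a$, as claimed.

Because $\hat k_z\mathcal I_Z=\mathcal I_Z$, the supremum of $|f(z)|^2/\|f\hat k_z\|^2$ over $f\in\mathcal I_Z\setminus\{0\}$ equals $1-t_Z(z)$. Therefore
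\[
 u_Z+\varepsilon_a\log\delta=\sup_{f\in\mathcal I_Z\setminus\{0\}}\big(\log|f|^2-\log E_f+\varepsilon_a\log\delta\big).
\]
This is an upper semicontinuous supremum of plurisubharmonic functions, so it is plurisubharmonic.

(b) By invariance, it suffices to bound $c_A(0)$. Let $t=t_Z(0)$. The Pick property gives a contractive multiplier $g$ that vanishes on $Z$ and has $g(0)=\sqrt{1-t}$; see the proof of \cite[Proposition 2.7]{CDH}. Then $\|1-g\|^2\le2-2\sqrt{1-t}\le2t$. Since $g\hat k_z\in\mathcal I_Z$, we have $|g(z)|^2\le1-t_Z(z)$, and so $\operatorname{Re}(1-g)\ge b/2$ on $A$. For a finitely supported probability measure $\mu$ on $A$, it follows that
\[
 \frac{b^2}4\le\Big|\Big\langle1-g,\int k_w\,d\mu(w)\Big\rangle\Big|^2\le2t\,I(\mu).\qedhere
\]
\end{proof}

\section{Capacity on a tree and the construction of a weight}\label{sec:weight}

Fix a non-empty set $A\subset\B$. In this section we replace the function $u$ of Theorem \ref{thm:HB} by a weight that vanishes wherever $A$ has very small capacity.

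\subsection{The tree}
Let $\ell_k=10^{-4}2^{-k}$ for $k\ge0$. Choose a maximal subset of $\Sp$ whose distinct points satisfy $\rho\ge\ell_k$, and let $\Tr_k$ be its multiple by $1-\ell_k$. For $x\in\Tr_k$, write $\ell_x=\ell_k$ and $\zeta_x=x/|x|$. Assign to each $y\in\Tr_{k+1}$ a parent $x\in\Tr_k$ with $\rho(\zeta_x,\zeta_y)<\ell_k$. This makes $\Tr=\bigcup_k\Tr_k$ a finite union of rooted trees. Let $\Tr(x)$ consist of $x$ and its descendants. Then
\begin{gather}
 \rho(\zeta_x,\zeta_y)\le12\ell_x\qquad(y\in\Tr(x)),\label{eq:12}\\
 \#\{x\in\Tr_k:\rho(\zeta_x,\zeta)\le r\ell_k\}\lesssim r^d\qquad(\zeta\in\Sp,\ r\ge1).\label{eq:count}
\end{gather}
Fix an integer $\kappa\ge d$ that exceeds the number of children of every vertex. Every point of $\B$ lies within a distance $R_0$ of $\Tr$, for an absolute constant $R_0$. Let
\[
 \mathcal A=\{x\in\Tr:\beta(x,A)<R_0+1\}.
\]

The normalized tree capacity of $\mathcal A$ below $x$ is
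\[
 c_x=\sup_\mu\frac{\ell_x^{-a}}{\mathcal E_x(\mu)},\qquad\mathcal E_x(\mu)=\sum_{y\in\Tr(x)}\ell_y^{-a}\mu(\Tr(y))^2,
\]
where $\mu$ ranges over the finitely supported probability measures on $\mathcal A\cap\Tr(x)$. If there are none, $c_x=0$. Tree capacities and their recursive computation were used for simple interpolation in \cite{ARS}. For $y\in\Tr(x)$, let $W(x,y)$ be the sum of $c_t$ over the path from $x$ to $y$, with $y$ omitted. Write $W(y)$ for this sum when $x$ is the root above $y$.

\begin{lemma}\label{lem:tree}
The following hold for every $x\in\Tr$.
\begin{enumerate}[label=\normalfont(\alph*)]
\item $c_x\le1$, with equality if $x\in\mathcal A$, and $c_y\le2\kappa c_x$ for each child $y$ of $x$.
\item $\sum_{y\in\Tr(x)\cap\Tr_k}\ell_y^ac_ye^{-\kappa W(x,y)}\le\ell_x^ac_x$ for every $k$.
\item $\sum_{y\in\Tr}\ell_y^ac_y^2e^{-(\kappa+1)W(y)}\lesssim1$.
\item $c_x\lesssim c_A(x)$.
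\end{enumerate}
\end{lemma}

\begin{proof}
We have $\mathcal E_x(\mu)\ge\ell_x^{-a}$, with equality for the point mass at $x$. Let $s_x=2^{-a}\sum c_y$, summed over the children of $x$. If $x\notin\mathcal A$, optimizing the distribution of mass among the children gives $c_x=s_x/(1+s_x)$. Thus in all cases $s_x\le c_x(1+s_x)\le\kappa c_x$, which proves (a). It also gives
\[
 s_x\le c_x(1+\kappa c_x)\le c_xe^{\kappa c_x},
\]
and (b) follows by induction on $k$.

Put $p_y=\ell_y^ac_ye^{-(\kappa+1)W(y)}$. By the last display,
\[
 \sum_{y\in\Tr_{k+1}}p_y\le\sum_{x\in\Tr_k}p_xe^{-c_x}\le\sum_{x\in\Tr_k}p_x-\frac12\sum_{x\in\Tr_k}c_xp_x.
\]
Summing over $k$ proves (c).

For (d), let $y,y'\in\Tr(x)$. By \eqref{eq:rho} and \eqref{eq:12}, there are $k$ and $t,t'\in\Tr(x)\cap\Tr_k$ with $y\in\Tr(t)$, $y'\in\Tr(t')$, $\ell_k\simeq\rho(y,y')$ and $\rho(\zeta_t,\zeta_{t'})\lesssim\ell_k$. Each $t$ has boundedly many such neighbours $t'$. Hence $I(\mu)\lesssim\mathcal E_x(\mu)$ for each $\mu$ in the definition of $c_x$. Move each atom of $\mu$ by a bounded distance to a point of $A$. This changes $I(\mu)$ by a bounded factor, and $|\hat k_x|\simeq\ell_x^{-a/2}$ on the new support. Now use \eqref{eq:cap}.
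\end{proof}

\subsection{A plurisuperharmonic substitute for the capacity}
Let $s=(1+a)/2$, so that $a<s<1$. For an integer $\nu\ge0$, define
\[
 \gamma_y(z)=\Theta(z,y)^s\,\Big|1+\frac{1-\ip zy}{2^\nu\ell_y}\Big|^{-2\kappa},\qquad\gamma=\sum_{y\in\Tr}c_y\gamma_y.
\]

\begin{lemma}\label{lem:gamma}
There are $\nu$ and $\eta_1,\eta\in(0,1)$, depending only on $a$ and $d$, such that:
\begin{enumerate}[label=\normalfont(\alph*)]
\item $\gamma$ is smooth and positive, $|\partial\gamma|_\omega\lesssim\gamma$, $\pm\Le\gamma\lesssim\gamma\omega$, and
\begin{equation}\label{eq:gamma}
 \gamma(z)\lesssim\sup_{y\in\Tr}c_y\Theta(z,y)^{s/2}\le1;
\end{equation}
\item $-\Le\gamma\gtrsim\gamma\omega$ on $\{\gamma<\eta_1\}$;
\item $\gamma\ge\eta_1$ on $\{\beta(\cdot,A)<1\}$, and $c_A\ge\eta$ on $\{\gamma\ge\eta_1/4\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
On compact sets, $\gamma_y$ and each of its derivatives are $O(\ell_y^{2\kappa})$, so the series is smooth. We have $\Le\log\gamma_y=-s\omega$, and \eqref{eq:grad} gives
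\begin{equation}\label{eq:gy}
 |\partial\log\gamma_y(z)|_\omega\le s+\kappa\Big(\frac{2\delta(z)}{\max\{2^\nu\ell_y,\rho(z,y)\}}\Big)^{1/2}\le1+2\kappa.
\end{equation}
This yields the derivative bounds in (a), term by term.

We prove (b) next, with constants independent of $\nu$. Fix $z$. Since $s^2<s$, \eqref{eq:gy} shows that $\Le\gamma_y\le-\frac12s(1-s)\gamma_y\omega$ at $z$, unless $\max\{2^\nu\ell_y,\rho(z,y)\}\le C\delta(z)$. Call such $y$ exceptional. Choose $n$ with $\ell_n\simeq\delta(z)$. If $\nu$ is large, an exceptional $y$ lies in $\Tr_{n+j}$ with $j\ge\nu-C'\ge0$, and
\[
 \gamma_y(z)\lesssim2^{-sj}4^{-\kappa(j-\nu)_+}.
\]
Its ancestor $x\in\Tr_n$ has $\rho(z,x)\simeq\ell_n$, and hence $\gamma_x(z)\gtrsim1$. The sum of $c_x$ over these ancestors is therefore $\lesssim\gamma(z)$.

Suppose that $\gamma(z)<\eta_1$, where $\eta_1$ is small in terms of $\nu$. By Lemma \ref{lem:tree}(a), the first $\nu$ terms of $W(x,y)$ add up to at most $1$, so $W(x,y)\le1+(j-\nu)_+$. Lemma \ref{lem:tree}(b) now gives
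\[
 \sum_{y\text{ exceptional}}c_y\gamma_y(z)\lesssim\gamma(z)\sum_{j\ge\nu-C'}2^{(a-s)j}\lesssim2^{(a-s)\nu}\gamma(z).
\]
Thus $\Le\gamma\le(-\frac12s(1-s)+C2^{(a-s)\nu})\gamma\omega$ at $z$. Fixing $\nu$ large proves (b).

To prove \eqref{eq:gamma}, note that
\[
 \gamma_y(z)\lesssim\Theta(z,y)^{s/2}\Big(\frac{\delta(z)}{\rho(z,y)}\Big)^{s/2}\Big(\frac{\ell_y}{\rho(z,y)}\Big)^{2\kappa}.
\]
Group the vertices according to the dyadic size of $\rho(z,y)$. By \eqref{eq:count} and $2\kappa>d$, the last factor has bounded sum over each group. The middle factor has bounded sum over the groups.

Finally, a point with $\beta(z,A)<1$ is within distance $R_0$ of a vertex with $c_x=1$, so $\gamma(z)\gtrsim1$. Decrease $\eta_1$ accordingly. If $\gamma(z)\ge\eta_1/4$, then \eqref{eq:gamma} gives a vertex $y$ at bounded distance from $z$ with $c_y\gtrsim1$. Then $c_A(z)\simeq c_A(y)\gtrsim1$ by Lemma \ref{lem:tree}(d).
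\end{proof}

This $\eta$ is the constant in Theorem \ref{thm:HB}. Until the end of Section \ref{sec:HB}, let $u,\tau,N$ be as in that theorem.

\begin{lemma}\label{lem:psi}
Let $L=6N\tau/\eta_1$. There is a function $\psi:\B\to[-\infty,0]$, locally the sum of a plurisubharmonic and a smooth function, such that:
\begin{enumerate}[label=\normalfont(\alph*)]
\item $\Le\psi\ge(c_1N\gamma-C_1)\omega$, where $c_1,C_1>0$ depend only on $a$ and $d$;
\item $\psi=0$ on $\{L\gamma\le1/2\}$;
\item $\psi\le Nu$ and $\psi(0)\ge-4N\tau$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix a smooth function $\vartheta$ with $0\le\vartheta(t)\le t$ on $[0,\infty)$, $\vartheta(t)=0$ for $t\le1/2$, and $\vartheta(t)=t$ for $t\ge1$. Put
\[
 \psi'=N(u-3\tau),\qquad\psi''=-\vartheta(L\gamma).
\]
Since $\gamma\lesssim1$, the function $\psi'$ satisfies (a). So does $\psi''$ on $\{\gamma<\eta_1\}$: use Lemma \ref{lem:gamma}(b) where $L\gamma\ge1$, and Lemma \ref{lem:gamma}(a) and $N\gamma\le1$ where $L\gamma\le1$.

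By \eqref{eq:hyp} and Lemma \ref{lem:gamma}(c), we have $\psi''<-3N\tau\le\psi'$ on $\{\eta_1/2<\gamma<\eta_1\}$, and $\psi'\le-2N\tau<\psi''$ on $\{\eta_1/4<\gamma<\eta_1/3\}$. We may therefore define
\[
 \psi=\begin{cases}\psi'&\text{on }\{\gamma>\eta_1/2\},\\ \max\{\psi',\psi''\}&\text{on }\{\eta_1/4<\gamma<\eta_1\},\\ \psi''&\text{on }\{\gamma<\eta_1/3\}.\end{cases}
\]
A continuous lower bound for the Levi form is preserved under maxima, so (a) holds, and (b) is clear. Part (c) follows because $-3N\tau\le\psi\le0\le u$ on $\{\gamma\le\eta_1/2\}$.
\end{proof}

\section{Solving the $\db$-equation one scale at a time}\label{sec:dbar}

Let $\lambda\ge1$ be an integer, to be chosen in Section \ref{sec:HB}. It is essential that implied constants do not depend on $\lambda$, $N$ or $\tau$ until the last step of this section.

\subsection{Domains and weights}
For $k\ge0$ and $\zeta\in\Sp$, let
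\[
 U_k=\{|z|<1+\ell_k\},\qquad Q_k(\zeta)=\{z\in U_k:\rho(z,\zeta)<1000\ell_k\}.
\]
The box $Q_k(\zeta)$ has volume $\simeq\ell_k^{d+1}$. Radial projection of $z\in U_k$ to $\overline\B$ changes $\rho(z,\zeta)$ by at most $\ell_k$, so the triangle inequality remains available up to this error. On $U_k$ we use $\delta_k=\delta+4\ell_k\ge\ell_k$ and the metric $\omega_k=\Le(-\log\delta_k)$. As in \eqref{eq:grad},
\begin{equation}\label{eq:gradk}
 |\partial\log\delta_k|_{\omega_k}\le1,\qquad|\partial_z\ip z\zeta|^2_{\omega_k}\le\delta_k(z)\big(4\ell_k+2\rho(z,\zeta)\big).
\end{equation}

Let $\varepsilon_0=\frac13(s-a)\log2$, and call a vertex $x$ \emph{heavy} if $\kappa c_x\ge\varepsilon_0$. Fix a smooth $\theta:[0,\infty)\to[0,1]$ that equals $1$ on $[0,12]$ and $0$ on $[13,\infty)$. Put
\[
 \theta_x(z)=\theta\Big(\frac{\rho(z,\zeta_x)}{\ell_x}\Big),\qquad H_k=\kappa\sum_{j\le k}\ \sum_{x\in\Tr_j\text{ heavy}}\theta_x.
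\]
For a small $\eta_2>0$, define
\begin{align*}
 S_k&=\{\zeta\in\Sp:\gamma((1-\ell_k)\zeta)\ge\eta_2\},\\
 \Omega_k&=\{z\in U_k:\rho(z,\zeta)>2\ell_k\text{ for all }\zeta\in S_k\},\\
 \phi_k&=\psi_k-2\lambda H_k,
\end{align*}
where $\psi_k=\psi$ on $\{|z|<1-\ell_k\}$ and $\psi_k=0$ elsewhere. The set $\Omega_k$ is open and is an intersection of pseudoconvex open sets, so it is pseudoconvex. For $k\ge1$, let $S_k'=S_{k-1}\cup S_k$ and
\[
 \chi_k(z)=1-\theta\Big(\min_{\zeta\in S_k'}\frac{\rho(z,\zeta)}{2\ell_k}\Big),
\]
with $\chi_k=1$ if $S_k'$ is empty. This function is Lipschitz, and $|\db\chi_k|_{\omega_k}\lesssim1$ by \eqref{eq:gradk}.

\begin{lemma}\label{lem:weights}
Suppose that $N/\lambda$ is large in terms of $a,d$, and that $\eta_2$ is small in terms of $a,d,\lambda,N,\tau$. Then:
\begin{enumerate}[label=\normalfont(\alph*)]
\item $\Le\phi_k\ge-C_0\omega_k$ on $\Omega_k$, where $C_0=C_0(a,d)$;
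\item for $k\ge1$, the support of $\chi_k$ in $U_k$ lies in $\Omega_{k-1}\cap\Omega_k$, and $\phi_k=\phi_{k-1}$ there;
\item $|H_k-H_k(\zeta)|\lesssim1$ on $Q_k(\zeta)$, and $|\phi_k-\phi_k(\zeta)|\le1$ on $Q_k(\zeta)$ if $\zeta\notin S_k$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $x\in\Tr_j$ be heavy, with $j\le k$. The function $\theta_x$ is a fixed smooth function of $(1-\ip z{\zeta_x})/\ell_j$. On its support in $\B$, \eqref{eq:grad} gives $\Le\theta_x\lesssim(\delta/\ell_j)\omega\lesssim c_x\gamma_x\omega$. Thus
\begin{equation}\label{eq:H1}
 \Le H_k\lesssim\gamma\omega\quad\text{on }\B.
\end{equation}
Now let $\zeta\in\Sp$ and $\gamma^*=\gamma((1-\ell_k)\zeta)$. If $\theta_x$ does not vanish identically on $Q_k(\zeta)$, then $\rho(\zeta,\zeta_x)\lesssim\ell_j$, and so $\ell_k/\ell_j\lesssim\gamma^*$. On $Q_k(\zeta)$, we have $\Le\theta_x\lesssim(\ell_k/\ell_j)\omega_k$ by \eqref{eq:gradk}, and $|\theta_x-\theta_x(\zeta)|\lesssim(\ell_k/\ell_j)^{1/2}$ by the triangle inequality. There are boundedly many such $x$ at each level. Summing geometric series,
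\begin{equation}\label{eq:H2}
 \Le H_k\lesssim\gamma^*\omega_k,\qquad|H_k-H_k(\zeta)|\lesssim\sqrt{\gamma^*}\quad\text{on }Q_k(\zeta).
\end{equation}

The set $Q_k(\zeta)\cap\{|z|<1-\ell_k\}$ lies within a bounded distance of $(1-\ell_k)\zeta$, so $\gamma\simeq\gamma^*$ there. Hence, for small $\eta_2$ and all $\zeta\notin S_k$,
\begin{equation}\label{eq:quiet}
 \psi_k=0,\quad2\lambda\Le H_k\le\omega_k,\quad2\lambda|H_k-H_k(\zeta)|\le1\quad\text{on }Q_k(\zeta).
\end{equation}
Together with \eqref{eq:H2}, this proves (c).

If $z\in\Omega_k$ and $|z|\ge1-2\ell_k$, then $z/|z|\notin S_k$, so \eqref{eq:quiet} holds near $z$. On $\{|z|<1-\ell_k\}$ we have $\omega\le25\omega_k$, and there Lemma \ref{lem:psi}(a) and \eqref{eq:H1} give $\Le\phi_k\ge-25C_1\omega_k$ when $N/\lambda$ is large. This proves (a).

The inclusion in (b) is immediate. By \eqref{eq:quiet}, $\psi_k=\psi_{k-1}$ on $\Omega_k$. If $x\in\Tr_k$ is heavy, then $\gamma(x)\gtrsim1$, so $\zeta_x\in S_k$ for small $\eta_2$. Hence $\theta_x$ vanishes on the support of $\chi_k$, and (b) follows.
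\end{proof}

We assume from now on that $N$ and $\eta_2$ are as in Lemma \ref{lem:weights}. Increasing $N$ only strengthens the conclusion of Theorem \ref{thm:HB}, so this is no restriction. Let
\[
 D_k(z,\zeta)=(\rho(z,\zeta)/\ell_k)^{1/4},
\]
which is a metric on $\Sp$. The next lemma shows that minimal solutions decay away from the data. Its proof uses a device of Berndtsson and Charpentier \cite{BC}; see also Delin \cite{Del}.

\begin{lemma}\label{lem:local}
Let $\alpha$ be a $\db$-closed $(0,1)$-form on $\Omega_k$, supported in $\{|z|\ge1-26\ell_k\}$, with $\int|\alpha|^2_{\omega_k}e^{-\phi_k}<\infty$. There is a solution of $\db v=\alpha$ such that $v(0)=0$ and, for all $\zeta\in\Sp$,
\[
 \int_{\Omega_k}|v|^2e^{-\phi_k}e^{\sqrt{\delta_k/\ell_k}-4D_k(\cdot,\zeta)}\lesssim\int_{\Omega_k}|\alpha|^2_{\omega_k}e^{-\phi_k}e^{-3D_k(\cdot,\zeta)}.
\]
\end{lemma}

\begin{proof}
Put $q=\delta_k/\ell_k\ge1$. By \eqref{eq:gradk}, $\Le(-\sqrt q)\ge\frac14\sqrt q\,\omega_k$. For a large constant $C_2$, the weight
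\[
 \Phi=\phi_k+d\log|z|^2-4(C_0+C_2)\sqrt q
\]
therefore satisfies $\Le\Phi\ge\mathcal G:=C_2\sqrt q\,\omega_k$. Let $v$ be the solution of least norm in $L^2(e^{-\Phi})$. It is holomorphic near $0$, and the pole of $\Phi$ forces $v(0)=0$.

Given $\zeta$, let $w=2+(1-\ip z\zeta)/\ell_k$. On $U_k$ we have $\operatorname{Re}w\ge\max\{1,q/2\}$. The pluriharmonic function $p=\operatorname{Re}w^{1/4}$ satisfies
\[
 \tfrac34D_k(\cdot,\zeta)-C\le p\le D_k(\cdot,\zeta)+C,\qquad|\partial p|^2_{\omega_k}\lesssim q|w|^{-1/2}\lesssim\sqrt q.
\]
Choose $C_2\ge1$ so that $|4\partial p|_{\mathcal G}\le1/2$. The function $ve^{-4p}$ is orthogonal to the holomorphic functions in $L^2(e^{-\Phi+4p})$. It is thus the minimal solution of its own $\db$-equation in that space. Theorem \ref{thm:SCV}(a) for the weight $\Phi-4p$ gives
\[
 \int|v|^2e^{-\Phi-4p}\le\int|\alpha-4v\,\db p|^2_{\mathcal G}e^{-\Phi-4p}\le\int\Big(2|\alpha|^2_{\mathcal G}+\frac12|v|^2\Big)e^{-\Phi-4p}.
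\]
Absorb the last term, and use that $|\Phi-\phi_k|\lesssim1$ on the support of $\alpha$.
\end{proof}

\subsection{The iteration}
The loss at scale $k$ will be measured by a function $b_k$ on $\Sp$. Given $\Lambda\ge1$ and an integer $R\ge2$, put $b_0=1$ and
\[
 b_k(\zeta)=\min\Big\{1,\ R\sum_{|j-k|\le R}\ \sum_{y\in\Tr_j}c_y\,e^{-D_k(\zeta,\zeta_y)/(7\Lambda)}\Big\}\qquad(k\ge1).
\]
By \eqref{eq:gamma}, we can choose $R$ so large, in terms of $a,d,\eta_2,\Lambda$, that
\begin{equation}\label{eq:b1}
 b_k(\zeta)=1\quad\text{if }\rho(\zeta,\xi)\le10^4\ell_k\text{ for some }\xi\in S_k'.
\end{equation}
From the definition and Lemma \ref{lem:tree}(a),
\begin{equation}\label{eq:b2}
 b_k(\xi)\le e^{D_k(\zeta,\xi)/(7\Lambda)}b_k(\zeta),\quad|b_k(\xi)-b_k(\zeta)|\le\frac{D_k(\zeta,\xi)}{7\Lambda},\quad b_{k+1}\lesssim b_k.
\end{equation}
Let $B_k=b_0+\dots+b_k$. We say that $z=r\zeta$ has \emph{level} $n\ge0$ if $100\ell_n<1-r\le200\ell_n$. For such a point, put
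\[
 \Sigma_0(z)=1,\qquad\Sigma_i(z)=\sum_{k\le n}\ell_k^{-i}b_k(\zeta)\quad(i\ge1).
\]

\begin{proposition}\label{prop:G}
There is $\Lambda\ge1$, depending only on $a$ and $d$, for which the following holds. There is a holomorphic function $G$ on $\B$ such that $G(0)=1$, $|G|^2e^{-\psi}$ is locally integrable, and
\begin{equation}\label{eq:G}
 |\partial_r^iG(z)|\le C\,e^{\Lambda B_n(\zeta)-\lambda H_n(\zeta)}\,\Sigma_i(z)\qquad(0\le i\le d)
\end{equation}
for $z=r\zeta$ of level $n$. Here $C$ depends only on $a,d,\lambda,N,\tau$.
\end{proposition}

\begin{proof}
\emph{Step 1: construction.} Write
\[
 \|F\|_{k,\zeta}^2=\ell_k^{-d-1}\int_{Q_k(\zeta)\cap\Omega_k}|F|^2e^{-\phi_k}.
\]
Apply Theorem \ref{thm:SCV}(b) on $\Omega_0$ with the weight $\phi_0-C_0\log\delta_0$. Since $\phi_0(0)\ge-4N\tau$, this gives a holomorphic $G_0\in L^2(\Omega_0,e^{-\phi_0})$ with $G_0(0)=1$ and $\|G_0\|_{0,\zeta}\le m_{-1}$, where $m_{-1}$ depends only on $a,d,N,\tau$. Given $G_{k-1}$, let $v_k$ be the solution of $\db v_k=G_{k-1}\db\chi_k$ from Lemma \ref{lem:local}, and put
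\[
 G_k=\chi_kG_{k-1}-v_k.
\]
By Lemma \ref{lem:weights}(b), this defines a holomorphic function in $L^2(\Omega_k,e^{-\phi_k})$ with $G_k(0)=1$.

\emph{Step 2: growth.} Let $m_k=m_{-1}e^{\Lambda B_k}$. We prove by induction that
\begin{equation}\label{eq:ind}
 \|G_k\|_{k,\zeta}\le m_k(\zeta)\qquad(\zeta\in\Sp).
\end{equation}
Implied constants in this step are also independent of $\Lambda$. The case $k=0$ is clear. Assume \eqref{eq:ind} for all indices less than $k$.

The support of $\db\chi_k$ in $U_k$ is covered by the boxes $Q_k(\xi)$, where $\xi$ runs through a maximal subset of $S_k'$ whose distinct points satisfy $\rho\ge\ell_k$. For such $\xi$ we have $b_k(\xi)=1$. Since $\sum_{j<k}D_j\le6D_k$, it follows from \eqref{eq:b2} that
\[
 m_{k-1}(\xi)\le b_k(\zeta)m_{k-1}(\zeta)e^{D_k(\zeta,\xi)}.
\]
Moreover, $\sum_\xi e^{-D_k(\zeta,\xi)}\lesssim1$, by counting as in \eqref{eq:count}. Lemma \ref{lem:local} and the induction hypothesis therefore give
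\begin{equation}\label{eq:v}
 \int_{\Omega_k}|v_k|^2e^{-\phi_k}e^{\sqrt{\delta_k/\ell_k}-4D_k(\cdot,\zeta)}\lesssim\ell_k^{d+1}b_k(\zeta)^2m_{k-1}(\zeta)^2.
\end{equation}
The same holds at the earlier steps, so $\|v_j\|_{j,\zeta}\lesssim b_j(\zeta)m_{j-1}(\zeta)$ for $1\le j\le k$.

Fix $\zeta$. Call $j\ge1$ \emph{free} if $\chi_j=1$ on $Q_j(\zeta)$, and declare that $0$ is not free. If $j\le k$ is not free, then $b_j(\zeta)=1$ by \eqref{eq:b1}, and the definition of $G_j$ gives
\[
 \|G_j\|_{j,\zeta}\lesssim b_j(\zeta)m_{j-1}(\zeta).
\]
If $j$ is free, then $Q_j(\zeta)\subset\Omega_{j-1}\cap\Omega_j$ and $\zeta\notin S_j$. On this box, $G_{j-1}$ and $v_j$ are holomorphic, and $\phi_j=\phi_{j-1}$ oscillates by at most $2$.

For a small absolute constant $c$, consider the sets
\[
 P_j(z)=\{z+tz+z':t\in\mathbb C,\ |t|<c\ell_j,\ z'\perp z,\ |z'|<c\sqrt{\ell_j}\}.
\]
If $z\in Q_{j+1}(\zeta)$, then $P_j(z)\subset Q_j(\zeta)$, and $P_j(z)$ has volume $\simeq\ell_j^{d+1}$. Suppose that $j,\dots,k$ are all free and $F$ is holomorphic on $Q_j(\zeta)$. The sub-mean value inequality on these sets gives $\|F\|_{k,\zeta}\lesssim\|F\|_{j,\zeta}$, with a constant independent of $k-j$.

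Let $j_0\le k$ be the last index that is not free. Then
\begin{equation}\label{eq:free}
 G_k=G_{j_0}-\sum_{j_0<j\le k}v_j\quad\text{on }Q_k(\zeta)\cap\Omega_k.
\end{equation}
Since $\Lambda b_jm_{j-1}\le m_j-m_{j-1}$, the preceding estimates yield
\[
 \|G_k\|_{k,\zeta}\le C_3\sum_{j=j_0}^kb_j(\zeta)m_{j-1}(\zeta)\le\frac{C_3}\Lambda m_k(\zeta),
\]
with $C_3=C_3(a,d)$. Taking $\Lambda=\max\{1,C_3\}$ closes the induction.

\emph{Step 3: the limit.} From now on, constants may also depend on $\lambda,N,\tau$. On a compact subset of $\B$ and for large $k$, we have $\chi_k=1$, $\phi_k\le\psi$, $\sqrt{\delta_k/\ell_k}\ge c'2^{k/2}$ and $D_k\lesssim2^{k/4}$. Since $m_k$ grows at most exponentially, \eqref{eq:v} shows that $G_k$ converges locally in $L^2(e^{-\psi})$. The limit $G$ is holomorphic and $G(0)=1$.

Let $z=r\zeta$ have level $n$, and put $M_j=e^{\Lambda B_j(\zeta)-\lambda H_j(\zeta)}$. We apply Cauchy's estimates on the sets $P_j(z)$. To remove the weights, we use that $\phi_k\le-2\lambda H_j(\zeta)+C$ on $Q_j(\zeta)\cap U_k$ for $k\ge j$, by $\psi\le0$ and Lemma \ref{lem:weights}(c).

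We have $z\in Q_{n+2}(\zeta)$ and $P_n(z)\subset\{w:|w|<1-50\ell_n\}$. Hence $G=G_n-\sum_{j>n}v_j$ on $P_n(z)$, and all terms are holomorphic there. For $j>n$, we have $\delta_j/\ell_j\ge2^{j-n}$ and $D_j(\cdot,\zeta)\lesssim2^{(j-n)/4}$ on $P_n(z)$. Also $b_jm_{j-1}\le C^{j-n}b_nm_n$ by \eqref{eq:b2}. Thus \eqref{eq:v} gives
\[
 \sum_{j>n}|\partial_r^iv_j(z)|\lesssim\ell_n^{-i}b_n(\zeta)M_n.
\]
By \eqref{eq:ind}, $|\partial_r^iG_n(z)|\lesssim\ell_n^{-i}M_n$. This proves \eqref{eq:G} if $i=0$ or if $n$ is not free.

If $n$ is free, use \eqref{eq:free} with $k=n$. Estimating $G_{j_0}$ on $P_{j_0+1}(z)$ and $v_j$ on $P_j(z)$, we get
\[
 |\partial_r^iG_n(z)|\lesssim\sum_{j=j_0}^n\ell_j^{-i}b_j(\zeta)M_j.
\]
For free $j$ we have $H_j(\zeta)=H_{j-1}(\zeta)$, so $M_j\le M_n$ in this sum. This proves \eqref{eq:G}.
\end{proof}

\section{A H\"ormander--Bombieri theorem for $\Ha$}\label{sec:HB}

It remains to cancel the factor $e^{\Lambda B_n}$ in \eqref{eq:G}. Since $\Lambda$ does not depend on $\lambda$, we may fix the integer $\lambda$ so that
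\begin{equation}\label{eq:lambda}
 \lambda\varepsilon_0\ge\Lambda+\kappa+1.
\end{equation}
In this section, implied constants depend on $a,d,N,\tau$.

The functions $b_j$ and $H_j-H_{j-1}$ are bounded on $\Sp$ and Lipschitz for $D_j$, uniformly in $j$. If $F_k$ is a fixed linear combination of $B_k$ and $H_k$, it follows that
\begin{equation}\label{eq:temp}
 |F_k(\zeta)-F_j(\xi)|\lesssim|k-j|+\log\big(2+\rho(\zeta,\xi)/\ell_k\big).
\end{equation}
The kernel in the definition of $b_k$ decays faster than any power. Hence, for $k\ge1$,
\begin{equation}\label{eq:transfer}
 b_k(\zeta)e^{F_k(\zeta)}\lesssim\sum_{|j-k|\le R}\ \sum_{y\in\Tr_j}c_ye^{F_j(\zeta_y)}\Big(1+\frac{\rho(\zeta,\zeta_y)}{\ell_k}\Big)^{-d-1}.
\end{equation}

\begin{lemma}\label{lem:V}
Let $\Xi_k=\varepsilon_0B_k-H_k$. There is a zero-free holomorphic function $V$ on $\B$ such that $V(0)\simeq1$ and, for $z=r\zeta$ of level $n$,
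\[
 |V(z)|\gtrsim e^{\Xi_n(\zeta)},\qquad|\partial_r^iV(z)|\lesssim|V(z)|\,\Sigma_i(z)\quad(1\le i\le d).
\]
\end{lemma}

\begin{proof}
For $y\in\Tr_j$, let $\mu_y=\ell_y^sc_ye^{\Xi_j(\zeta_y)}$. We first show that
\begin{equation}\label{eq:mass}
 \sum_{y\in\Tr(x)}\mu_y\lesssim\mu_x.
\end{equation}
Let $x\in\Tr_k$ and $y\in\Tr(x)\cap\Tr_{k+j}$. If $t\in\Tr_i$, $i\ge1$, and $y\in\Tr(t)$, then
\[
 \kappa c_t\le\varepsilon_0+H_i(\zeta_y)-H_{i-1}(\zeta_y),
\]
by \eqref{eq:12} and the definition of a heavy vertex. Summing over $k<i\le k+j$ and using \eqref{eq:temp}, we obtain
\[
 \Xi_{k+j}(\zeta_y)\le\Xi_k(\zeta_x)+C+2\varepsilon_0j-\kappa W(x,y).
\]
By Lemma \ref{lem:tree}(b), this generation contributes $\lesssim2^{(a-s)j}e^{2\varepsilon_0j}\mu_x=e^{-\varepsilon_0j}\mu_x$ to the sum. This proves \eqref{eq:mass}.

Define
\[
 V(z)=1+\sum_{y\in\Tr}\frac{\mu_y}{(1-\ip zy)^s}.
\]
By \eqref{eq:mass}, the series converges locally uniformly and $V(0)\simeq1$. All terms lie in the sector $|\arg|\le\pi s/2$, and $s<1$. Hence
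\[
 |V(z)|\simeq1+\sum_y\mu_y\rho(z,y)^{-s}.
\]
Let $z=r\zeta$ have level $n$. We have $e^{\Xi_k}-e^{\Xi_{k-1}}\le\varepsilon_0b_ke^{\Xi_k}$. Sum this over $k$ and apply \eqref{eq:transfer}. Each vertex occurs at most $2R+1$ times, and $\rho(z,y)\lesssim\ell_k+\rho(\zeta,\zeta_y)$ in the terms with $k\le n$. Therefore
\begin{equation}\label{eq:Vlow}
 e^{\Xi_k(\zeta)}\lesssim|V(z)|\qquad(0\le k\le n).
\end{equation}

For each $y$, there are $k\le n$ and $x\in\Tr_k$ with $y\in\Tr(x)$, $\ell_k\simeq\rho(z,y)$ and $\rho(\zeta,\zeta_x)\lesssim\ell_k$. For each $k$ there are boundedly many such $x$, and they satisfy $\mu_x\lesssim\ell_k^sb_k(\zeta)e^{\Xi_k(\zeta)}$. By \eqref{eq:mass} and \eqref{eq:Vlow},
\[
 |\partial_r^iV(z)|\lesssim\sum_y\frac{\mu_y}{\rho(z,y)^{s+i}}\lesssim\sum_{k\le n}\ell_k^{-i}b_k(\zeta)e^{\Xi_k(\zeta)}\lesssim|V(z)|\,\Sigma_i(z).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:HB}]
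Let $f=V(0)^\lambda GV^{-\lambda}$. Then $f(0)=1$, and $|f|^2e^{-Nu}$ is locally integrable because $\psi\le Nu$. It remains to estimate the norm.

Since $b_k\le1$, we have $\Sigma_i\Sigma_j\lesssim\Sigma_{i+j}$. The product and chain rules, Proposition \ref{prop:G}, Lemma \ref{lem:V} and \eqref{eq:lambda} give
\[
 |\partial_r^if(z)|\lesssim e^{-(\kappa+1)B_n(\zeta)}\Sigma_i(z)\qquad(0\le i\le d)
\]
for $z=r\zeta$ of level $n$. In particular, $|f|\lesssim1$ on $\B$ by the maximum principle. By Cauchy's estimates, this controls the part of \eqref{eq:norm} where $1-r>200\ell_0$.

Put $g_k=b_ke^{-(\kappa+1)B_k}$. At level $n$ we have $|\partial_r^df|\lesssim\sum_{k\le n}\ell_k^{-d}g_k(\zeta)$. By \eqref{eq:norm} and Young's inequality for convolution with a geometric sequence,
\[
 \|f\|^2\lesssim1+\int_\Sp\sum_n\ell_n^{d+a}\Big(\sum_{k\le n}\ell_k^{-d}g_k\Big)^2d\sigma\lesssim1+\sum_{k\ge1}\ell_k^{a-d}\int_\Sp g_k^2\,d\sigma.
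\]
If $t\in\Tr_i$ and $y\in\Tr(t)$, then $b_i(\zeta_y)\ge c_t$ by \eqref{eq:12} and $R\ge2$. Thus $B_j(\zeta_y)\ge W(y)$ for $y\in\Tr_j$. Now \eqref{eq:transfer}, the Cauchy--Schwarz inequality and \eqref{eq:count} yield
\[
 \int_\Sp g_k^2\,d\sigma\lesssim\ell_k^d\sum_{|j-k|\le R}\ \sum_{y\in\Tr_j}c_y^2e^{-(\kappa+1)W(y)}.
\]
Summing over $k$ and applying Lemma \ref{lem:tree}(c), we conclude that $\|f\|\lesssim1$.
\end{proof}

\section{Characterization of simply interpolating sequences and zero sets}\label{sec:main}

The conditions \eqref{eq:hyp} are invariant under automorphisms. If $u$ is a barrier for $A$, then $C(u+C)$ satisfies them for a large $C$ and some $\tau$.

\begin{proof}[Proof of Theorem \ref{thm:zero}]
(i) $\Rightarrow$ (iii) Let $A=\{t_Z\ge1/2\}$ and $u=u_Z-\log32$. By Proposition \ref{prop:curv} and \eqref{eq:t},
\[
 \Le u\ge\varepsilon_a\omega,\qquad u\le\log(d_Z/c_A),\qquad u\ge-\log32\ \text{ on }\B\setminus A.
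\]
If $A=\B$, then the plurisubharmonic function $u+\varepsilon_a\log\delta$ tends to $-\infty$ at the sphere. It is then identically $-\infty$, which contradicts $\mathcal I_Z\ne\{0\}$. So $A\ne\B$, and Lemma \ref{lem:disc} gives (iii) with the stated constants.

(iii) $\Rightarrow$ (ii) Apply Lemma \ref{lem:disc} with $F=\log(d_Z/c_A)$ and $E=\B\setminus A$.

(ii) $\Rightarrow$ (i) Rescale the barrier as above, and move a point at which it is finite to the origin. Let $f$ be given by Theorem \ref{thm:HB} with $N=2d$. For $w\in Z$, the function $|f(z)|^2|z-w|^{-2d}$ is integrable near $w$, so $f(w)=0$.
\end{proof}

The sufficiency part of Theorem \ref{thm:SI} holds under the following weaker hypothesis, which is convenient in examples.

\begin{proposition}\label{prop:suff}
Let $A$ and a plurisubharmonic function $u$ satisfy \eqref{eq:hyp} for some $\tau$. Then every weakly separated sequence $(z_n)$ in $A$ with $\inf_nu(z_n)>-\infty$ is simply interpolating for $\Ha$.
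\end{proposition}

\begin{proof}
Choose $0<r<1/2$ so that the balls $\{|\varphi_{z_j}|<r\}$ are disjoint. They lie in $\{\beta(\cdot,A)<1\}$. Let $g\le0$ be compactly supported in $\{|z|<r\}$, equal to $\log|z|$ near $0$, and smooth elsewhere. Then $\Le g\ge-C\omega$ for some $C>0$. The functions
\[
 u_n=(C+1)u+\sum_{j\ne n}g\circ\varphi_{z_j}
\]
satisfy \eqref{eq:hyp} and $u_n(z_n)\ge-\tau$, with a larger $\tau$ that is independent of $n$. Apply Theorem \ref{thm:HB} with $N=2d$ to $u_n\circ\varphi_{z_n}$ and $\varphi_{z_n}(A)$. We obtain functions $f_n$ of uniformly bounded norm with $f_n(0)=1$ and $f_n(\varphi_{z_n}(z_j))=0$ for $j\ne n$. The function $\hat k_{z_n}\cdot(f_n\circ\varphi_{z_n})$ has the same norm as $f_n$. It has inner product $1$ with $\hat k_{z_n}$ and is orthogonal to $k_{z_j}$ for $j\ne n$. Theorem \ref{thm:CDH} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:SI}]
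Lemma \ref{lem:disc} gives (ii) $\Leftrightarrow$ (iii), and Proposition \ref{prop:suff} gives (ii) $\Rightarrow$ (i).

Suppose that (i) holds. Then $Z$ is strongly separated, hence weakly separated. Choose $z_n'$ with $|\varphi_{z_n}(z_n')|=1/2$, and let $Z_n=\{z_j:j\ne n\}\cup\{z_n'\}$. Multiply the multipliers in (SS) by solutions of two-point Pick problems at $z_n$ and $z_n'$. This gives contractive multipliers that vanish on $Z_n$ and are uniformly bounded away from zero at $z_n$. Hence
\[
 \sup_nt_{Z_n}(z_n)<1.
\]
By \eqref{eq:t}, $t_{Z_n}\ge3/4$ on $Z$, so $A=\bigcap_n\{t_{Z_n}\ge1/2\}$ contains $Z$. Proposition \ref{prop:curv}(b) gives $u_{Z_n}\le\log(32/c_A)$ for all $n$, and the right side is continuous. Let $u$ be the upper semicontinuous regularization of $\sup_nu_{Z_n}-\log32$. Then $\Le u\ge\varepsilon_a\omega$ and $u\le\log(1/c_A)$. Moreover, $u\ge-\log32$ outside $A$, and $u$ is bounded below on $Z$. Thus (ii) holds.
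\end{proof}

\begin{remark}\label{rem:hull}
Fix $\varepsilon$, $C$ and one of the inequalities \eqref{eq:discSI}, \eqref{eq:discZ}. Let $A_0=Z$, and obtain $A_{j+1}$ by adjoining to $A_j$ the centers of all discs that violate the inequality for $A=A_j$. Put $\widehat Z=\bigcup_jA_j$. The functions $c_{A_j}$ increase to $c_{\widehat Z}$, so by monotone convergence every disc that violates the inequality for $\widehat Z$ is centered in $\widehat Z$. By induction, every set $A\supset Z$ with this property contains $\widehat Z$. It therefore suffices to test $A=\widehat Z$ in part (iii) of either theorem.
\end{remark}

\section{Sequences near convex sets and orbits of discrete groups}\label{sec:ex}

For sequences that stay near a geodesically convex set, the capacity drops out of our sufficient condition.

\begin{corollary}\label{cor:convex}
Let $Y\subset\B$ be non-empty and geodesically convex, and let $Y_r=\{\beta(\cdot,Y)\le r\}$. Let $u$ be plurisubharmonic with $\Le u\ge\omega$, bounded above on every $Y_r$, and bounded below outside some $Y_r$. Let $Z$ be a weakly separated sequence in some $Y_r$, with $\inf_Zu>-\infty$. Then $Z$ is simply interpolating for $\Ha$ for all $0<a\le1$, and it is interpolating for $H^\infty(\B)$.
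\end{corollary}

\begin{proof}
Let $A=Y_r$ with $r$ large. The metric $\omega$ has pinched negative curvature, so $A$ is convex and $(\B,\beta)$ is Gromov hyperbolic. Hence, for $x,y\in A$,
\[
 \beta(0,x)+\beta(0,y)-\beta(x,y)\ge2\beta(0,A)-C,
\]
and so
\[
 \rho(x,y)=\frac{\cosh\beta(x,y)}{\cosh\beta(0,x)\cosh\beta(0,y)}\lesssim e^{-2\beta(0,A)}.
\]
By invariance, $c_A(z)\lesssim e^{-2a\beta(z,A)}$. Thus $\{c_A\ge\eta\}$ lies in some $Y_{r'}$, and Proposition \ref{prop:suff} applies to $u$ plus a constant. This settles $a<1$.

Simple interpolation means that the Gramian of the normalized kernels is bounded below \cite[Proposition 2.4]{CDH}. By the Schur product theorem, this passes from $a=1/2$ to $a=1$. The last assertion follows from \cite[Corollary 4.3]{CDH}.
\end{proof}

\begin{example}\label{ex:tube}
Let $d\ge2$, $Y=\B\cap\{z_d=0\}$ and $u=\log(|z_d|^2/\delta(z))$. Then $\Le u\ge\omega$ and $u=2\log\sinh\beta(\cdot,Y)$. Hence every weakly separated sequence whose distance from $Y$ is bounded above and bounded away from zero is simply interpolating.

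For instance, let $(w_n)$ be a weakly separated sequence in $\mathbb D$ that fails the Blaschke condition, and let $0\le t<1$. The points
\[
 \big(w_n,0,\dots,0,t\sqrt{1-|w_n|^2}\big)
\]
form a simply interpolating sequence if $t>0$. They do not if $t=0$, since strong separation would force the Blaschke condition. The pseudohyperbolic distance between corresponding points of the two sequences is $t$, which can be arbitrarily small.
\end{example}

\begin{example}
Let $Y=\B\cap\mathbb R^d$ and $u=\log(|1-\sum_jz_j^2|/\delta(z))$. Then $\Le u=\omega$ and $u=\log\cosh\beta(z,\bar z)$, so $0\le u\le2\beta(\cdot,Y)$. Hence every weakly separated sequence within a bounded distance of the real ball is simply interpolating.
\end{example}

Orbits of Fuchsian groups were used in \cite{CDH} to produce simply interpolating sequences with infinite measure. In higher dimensions, the behaviour of an orbit is tied to the complex geometry of the quotient. A discrete group of automorphisms of $\B$ is \emph{convex cocompact} if it acts cocompactly on a non-empty closed geodesically convex set.

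\begin{corollary}
Let $\Gamma$ be a discrete torsion-free group of automorphisms of $\B$, and let $X=\B/\Gamma$.
\begin{enumerate}[label=\normalfont(\alph*)]
\item If $\Gamma$ is convex cocompact and $X$ is Stein, then every orbit is simply interpolating for $\Ha$ for all $0<a\le1$.
\item If the image of $w$ lies on a compact irreducible analytic subset of $X$ of positive dimension, then the orbit of $w$ is not simply interpolating for $\Ha$ for any $0<a<1$.
\end{enumerate}
\end{corollary}

\begin{proof}
(a) Compose a smooth strictly plurisubharmonic exhaustion of $X$ with a rapidly increasing convex function, and lift it to $\B$. This gives a $\Gamma$-invariant smooth function $u\ge0$ with $\Le u\ge\omega$. Let $Y$ be a closed convex set on which $\Gamma$ acts cocompactly. Then $u$ is bounded on each $Y_r$. Every orbit is weakly separated and lies in some $Y_r$, so Corollary \ref{cor:convex} applies.

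(b) Suppose that $Z=\Gamma w$ is simply interpolating, and let $u$ be the barrier from Theorem \ref{thm:SI}. Then $u\le\log(1/c_Z)$, and the right side is continuous and $\Gamma$-invariant. The upper semicontinuous regularization of $\sup_{g\in\Gamma}u\circ g$ descends to a strictly plurisubharmonic function on $X$ that is finite at the image of $w$. By the maximum principle, it is a finite constant on the given analytic set. This is impossible near a regular point of that set.
\end{proof}

The assumption $a<1$ enters both halves of our argument. The constant $\varepsilon_a$ vanishes at $a=1$, and Lemmas \ref{lem:gamma} and \ref{lem:V} need an exponent $s$ with $a<s<1$.

\begin{question}
What replaces the disc inequalities \eqref{eq:discSI} and \eqref{eq:discZ} for the Drury--Arveson space?
\end{question}

\end{document}
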